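# A short proof of well-posedness and of the touchdown criterion for a free boundary MEMS model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurençot and Walker proved that a clamped beam driven by the electrostatic potential beneath it evolves uniquely and, if inertia is absent or small, can become singular only by touching the ground plate. We give a short, self-contained proof that works in the energy space and covers every value of the inertia. One clause of their theorem, on small voltages, is false as stated. We give a counterexample and prove a corrected version. We also reprove their theorem on steady states, without its restriction on the aspect ratio.

## 1. Introduction

Fix $\beta,\varepsilon>0$ and $\tau,\gamma\ge0$; all constants may depend on them. Let $I=(-1,1)$ and
$$H=L^2(I),\qquad V=H^2_0(I),\qquad D=H^4(I)\cap V,\qquad A=\beta\partial_x^4-\tau\partial_x^2 .$$
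We write $\|\cdot\|$ for $L^2$ norms, $\langle\cdot,\cdot\rangle$ for the inner product of $H$, and $\|v\|_V^2=\beta\|v''\|^2+\tau\|v'\|^2$. Dots denote time derivatives.

For $v$ in the open convex set $O=\{v\in V:v>-1\}$, let $\Omega(v)=\{(x,z):x\in I,\ -1<z<v(x)\}$. The potential $\psi=\psi_v$ solves
$$\varepsilon^2\psi_{xx}+\psi_{zz}=0\ \text{ in }\Omega(v),\qquad \psi=\frac{1+z}{1+v(x)}\ \text{ on }\partial\Omega(v).\tag{1}$$
The electrostatic force and energy are
$$g(v)=(\varepsilon^2\psi_x^2+\psi_z^2)\big|_{z=v(x)},\qquad E(v)=\int_{\Omega(v)}(\varepsilon^2\psi_x^2+\psi_z^2).$$
Given $\lambda>0$, the deflection of the beam solves
$$\gamma^2\ddot u+\dot u+Au=-\lambda g(u),\qquad u(0)=u^0,\quad \gamma\dot u(0)=\gamma u^1,\tag{2}$$
with $u(t)\in O$. We set $u^1=0$ if $\gamma=0$. The *free motion* $\bar u$ is the solution of the linear problem with the same data and right-hand side zero.

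**Theorem 1.** *Let $u^0\in D\cap O$ and $u^1\in V$.*

*(i) Problem (2) has a unique maximal solution*
$$u\in C([0,T_m);D)\cap C^1([0,T_m);H),$$
*which for $\gamma>0$ also lies in $C^1([0,T_m);V)\cap C^2([0,T_m);H)$. Moreover $\psi_{u(t)}\in H^2(\Omega(u(t)))$ for every $t<T_m$.*

*(ii) If $T_m<\infty$, then $\min_x u(t,x)\to-1$ as $t\to T_m$.*

*(iii) Given $\kappa\in(0,1)$ and $M>0$, there is $\lambda_*>0$ with the following property. Suppose that $\lambda<\lambda_*$, that $\|u^0\|_V+\gamma\|u^1\|\le M$, and that $\bar u\ge-1+\kappa$ at all times. Then $T_m=\infty$, $u\ge-1+\kappa/2$, and $u$ is bounded in $V$. If $\gamma=0$, it is bounded in $H^4(I)$. For small $M$, the hypothesis on $\bar u$ holds automatically with $\kappa=1/2$.*

### Previous results

Theorem 1 contains the main results of Laurençot and Walker [1], apart from the clause discussed next. These are their Theorem 1.1 ($\gamma=0$) and Theorems 1.4 and 1.5 ($\gamma>0$, data in $H^5\times H^3$). They obtain (ii) with a lower limit instead of a limit, and only for $\gamma^2\le1/(4\mu_1)$, where $\mu_1$ is the first eigenvalue of $A$.

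Theorem 1.1(iii) of [1], whose proof is omitted there, asserts global existence for $\gamma=0$ and small $\lambda$ assuming only $u^0\ge-1+\kappa$ and $\|u^0\|_{H^4}\le1/\kappa$. **That assertion is false for small $\kappa$**, as we show in Section 5. Our (iii) places the lower bound on $\bar u$ instead of $u^0$. This hypothesis is necessary for a gap that is uniform as $\lambda\to0$.

The proof in [1] imports from [2] the Lipschitz continuity of $g$, and uses it in $H^s$ with $s>2$. The energy controls only $H^2$. Closing this gap takes a second, long elliptic estimate,
$$\|g(u)\|_{H^\sigma}\le C(1+\|u\|_{H^2}^{44})$$
[1, Lemma 5.6], and a bootstrap. The energy identity is obtained from difference quotients of the potential and Steklov averages. The energy is bounded below using a positive eigenfunction of $A$, which forces $\gamma$ to be small.

A later proof [5] treats $\gamma=0$ for two-dimensional plates, which we do not consider. It takes the local theory and the energy inequality from earlier work. It closes the same gap using the maximum principle, a Rellich-type $L^1$ bound on $g$, and analytic semigroups on Besov spaces of negative order.

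### What is new

The proof below has three steps.

1. One short estimate shows that $g$ is locally Lipschitz from the energy space $V$ to $H$. There is then no gap to close, and no second estimate or bootstrap.
2. The same estimate makes the potential a $C^1$ function of $v$. The energy identity follows from the chain rule and the divergence theorem.
3. The dissipation in that identity absorbs the electrostatic energy. This replaces the positive eigenfunction and works for every $\gamma$.

The proof uses no fractional spaces, semigroup theory or maximum principle. It quotes only textbook facts, such as the spectral theorem, Green's formula, and the Sobolev and trace inequalities.

The change of variables and the multiplier $\Phi_{\eta\eta}$ in Lemma 2 are taken from [1]; the multiplier is a classical device of Bernstein. For $v\in H^2$, the $H^2$ regularity of $\psi_v$, the continuity of $g$ and the formula $E'=-g$ are known [3, 4]. We prove them directly, together with the Lipschitz bound. To my knowledge, part (ii) for all $\gamma$, Proposition 5, and Theorem 6(ii) for all $\varepsilon$ are new.

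## 2. The electrostatic force

For $R\ge1$ let
$$S_R=\{v\in V:\ \|v\|_V\le R,\ \ 1+v\ge1/R\}.$$
These sets are convex and contain $0$. Every compact subset of $O$ lies in one of them.

**Lemma 2.** *For $v\in O$, problem (1) has a unique solution in $H^2(\Omega(v))$. The map $g:S_R\to H$ is bounded, and Lipschitz for the norm of $V$.*

*Proof.* Let $Q=I\times(0,1)$. For $q\in L^2(I)$ and $p\in H^1(Q)$,
$$\|qp\|^2\le\|q\|^2\int_0^1\sup_x p(x,\eta)^2\,d\eta\le C\|q\|^2\,\|p\|\,\|p\|_{H^1},\tag{3}$$
by the one-dimensional inequality $\sup p^2\le\int_I(p^2+2|pp_x|)\,dx$. In particular, multiplication by a function in $H^1(I)$ preserves $H^1(Q)$.

*Flattening.* Put $h=1+v$, $a=h'/h$, $b=a^2-a'$ and $X=\partial_x-\eta a\partial_\eta$. If $\psi(x,z)=\phi(x,\eta)$ with $\eta=(1+z)/h$, then $\psi_x=X\phi$ and $\psi_z=\phi_\eta/h$. The change of variables is bi-Lipschitz, so $\phi\in H^2(Q)$ implies $\psi\in H^2(\Omega(v))$. Problem (1) becomes $L_v\phi=0$ with $\phi=\eta$ on $\partial Q$, where
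$$L_v\phi=\varepsilon^2\big(\phi_{xx}-2\eta a\phi_{x\eta}+\eta^2a^2\phi_{\eta\eta}+\eta b\phi_\eta\big)+h^{-2}\phi_{\eta\eta}.$$

Since $H^1(I)$ is a Banach algebra, the map $v\mapsto(1/h,a,b)\in H^1\times H^1\times L^2$ is $C^1$ on $O$, and bounded and Lipschitz on $S_R$. By (3), the same holds for $v\mapsto L_v\in\mathcal L(H^2(Q),L^2(Q))$.

Green's formula in $\Omega(v)$ gives, for $\phi\in H^2(Q)$ and $\Phi\in H_0^1(Q)$,
$$-\int_Qh\,\Phi\,L_v\phi=J_v(\phi,\Phi):=\int_Q\Big(\varepsilon^2h\,X\phi\,X\Phi+\frac{\phi_\eta\Phi_\eta}{h}\Big).\tag{4}$$

*The flat case.* Let $W=H^2(Q)\cap H^1_0(Q)$. For $\Phi\in W$, Green's formula shows that the double sine series of $\Delta\Phi$ is obtained termwise from that of $\Phi$. By orthogonality, the series of $\Phi$ therefore converges in $H^2$. Termwise computation now shows that $L_0=\varepsilon^2\partial_x^2+\partial_\eta^2$ is an isomorphism $W\to L^2(Q)$, and that
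$$\int_Q\Phi_{xx}\Phi_{\eta\eta}=\int_Q\Phi_{x\eta}^2.\tag{5}$$

*The estimate.* We claim that
$$\|\Phi\|_{H^2}\le C_R\|L_v\Phi\|\qquad(\Phi\in W,\ v\in S_R).\tag{6}$$
Write $f=L_v\Phi$ and $p=\Phi_\eta$, and let constants depend on $R$. Since $a$, $h$ and $1/h$ are bounded, the pair $(X,\partial_\eta)$ controls the gradient. So (4) and Poincaré's inequality give $\|\Phi\|_{H^1}\le C\|f\|$.

Next multiply $L_v\Phi=f$ by $\Phi_{\eta\eta}$ and use (5):
$$\varepsilon^2\|Xp\|^2+\|p_\eta/h\|^2=\int_Q(f-\varepsilon^2\eta bp)\,p_\eta .$$
Hence $\|\nabla p\|\le C(\|f\|+\|bp\|)$. By (3) and $\|p\|\le C\|f\|$,
$$\|p\|_{H^1}\le C\|f\|+C\|f\|^{1/2}\|p\|_{H^1}^{1/2}.$$
Thus $\|p\|_{H^1}\le C\|f\|$. The equation bounds the remaining derivative $\Phi_{xx}$, and (6) follows.

*Conclusion.* Estimate (6) is uniform along the continuous path $L_{sv}$, $0\le s\le1$. By the method of continuity, $L_v:W\to L^2(Q)$ is an isomorphism. Therefore
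$$\phi_v=\eta-(L_v|_W)^{-1}L_v\eta$$
solves the flattened problem. Uniqueness in (1) follows from Green's formula.

Inversion of operators is smooth, so $v\mapsto\phi_v\in H^2(Q)$ is $C^1$ on $O$. It is bounded and Lipschitz on $S_R$, by (6) and the identity $L_v(\phi_v-\phi_w)=(L_w-L_v)\phi_w$.

On the top boundary $\psi=1$, so $\psi_x=-v'\psi_z$ there, and
$$g(v)=(1+\varepsilon^2v'^2)\,\psi_z^2\big|_{z=v}=(h^{-2}+\varepsilon^2a^2)\,\big(\partial_\eta\phi_v(\cdot,1)\big)^2.\tag{7}$$
The trace map $H^1(Q)\to L^4(I\times\{1\})$ is bounded, which proves the assertions on $g$. ∎

**Lemma 3.** *$E$ is $C^1$ on $O$, with $E'(v)\xi=-\langle g(v),\xi\rangle$ for $\xi\in V$. If $1+v\ge\kappa>0$, then*
$$E(v)\le\kappa^{-1}\big(2+\varepsilon^2\|v\|\,\|v''\|\big).\tag{8}$$

*Proof.* We have $E(v)=J_v(\phi_v,\phi_v)$, so $E$ is $C^1$. By (4), $\phi_v$ is $J_v$-orthogonal to $H^1_0(Q)$. Hence
$$E(v)\le J_v(\eta,\eta)=\int_I\frac{1+\varepsilon^2v'^2/3}{h},$$
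and (8) follows from $\|v'\|^2=-\langle v,v''\rangle$.

The derivative of $\phi_v$ with respect to $v$ takes values in $W$. By the same orthogonality it does not contribute to $E'$, so only the coefficients of $J_v$ need to be differentiated. With $k=\xi/h$, the variations of $h$ and $a$ are $hk$ and $k'$. In the variables $(x,z)$ this gives
$$E'(v)\xi=\int_{\Omega(v)}\Big(k(\varepsilon^2\psi_x^2-\psi_z^2)-2\varepsilon^2(1+z)k'\psi_x\psi_z\Big)=-\int_{\Omega(v)}P\cdot\nabla\big((1+z)k\big),$$
where
$$P=(2\varepsilon^2\psi_x\psi_z,\ \psi_z^2-\varepsilon^2\psi_x^2)\in W^{1,1},\qquad\operatorname{div}P=2\psi_z(\varepsilon^2\psi_{xx}+\psi_{zz})=0.$$
The $C^1$ function $(1+z)k$ vanishes on the bottom and sides, and equals $\xi$ on the top. There $P\cdot(-v',1)=g(v)$, by $\psi_x=-v'\psi_z$ and (7). The divergence theorem finishes the proof. ∎

## 3. The beam with a Lipschitz force

This section is standard and is included for completeness. The operator $A$, with domain $D$, is positive and self-adjoint with compact inverse. Consider
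$$\gamma^2\ddot u+\dot u+Au=f,\qquad u(0)=u^0,\quad\gamma\dot u(0)=\gamma u^1,\tag{9}$$
with $f\in C([0,T];H)$. Call $u\in C([0,T];V)$ a *weak solution* if its coefficients in an eigenbasis of $A$ solve the corresponding scalar problems. This covers all the solution classes of [1].

With $N_u^2=\|u\|_V^2+\gamma^2\|\dot u\|^2$, there are $C,\omega>0$ such that
$$N_u(t)^2\le Ce^{-\omega t}N_u(0)^2+C\int_0^te^{-\omega(t-s)}\|f(s)\|^2\,ds.\tag{10}$$
It suffices to check this for finite eigenfunction sums. The function $Y=N_u^2+\delta\|u\|^2+2\delta\gamma^2\langle u,\dot u\rangle$ satisfies
$$\dot Y+2(1-\delta\gamma^2)\|\dot u\|^2+2\delta\|u\|_V^2=2\langle f,\dot u+\delta u\rangle .$$
For small $\delta>0$, $Y$ is comparable to $N_u^2$, and Young's inequality gives $\dot Y+\omega Y\le C\|f\|^2$. This proves (10).

**Lemma 4.** *Let $F:V\to H$ have Lipschitz constant $\Lambda$, and let $(u^0,u^1)\in D\times V$. Then (9) with $f=F(u)$ has a solution on $[0,\infty)$ with the regularity stated in Theorem 1(i). It is the only weak solution on any interval $[0,T]$. If $\gamma=0$ and $\Lambda$ is small, then $\|\dot u(t)\|\le e^{-ct}\|\dot u(0)\|$ for some $c>0$.*

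*Proof.* First let $f\in H^1(0,T;H)$ be given, with $T\le1$, and put $B=\|Au^0\|+\|u^1\|_V+\|f(0)\|$. For finite eigenfunction sums, $w=\dot u$ solves the equation with right-hand side $\dot f$.

If $\gamma>0$, then $N_w(0)\le CB$, and (10) gives
$$\sup N_w^2\le C\Big(B^2+\int_0^T\|\dot f\|^2\Big).$$
If $\gamma=0$, then $\|w(0)\|\le B$ and
$$\tfrac{d}{dt}\|w\|^2+2\|w\|_V^2=2\langle\dot f,w\rangle,\tag{11}$$
so $\sup\|w\|\le B+\int_0^T\|\dot f\|$. In both cases, integration in time yields
$$\int_0^T\|\dot u\|_V^2\le C_0\Big(B^2+T\int_0^T\|\dot f\|^2\Big).\tag{12}$$
Apply these bounds to differences of partial sums, and use $Au=f-\dot u-\gamma^2\ddot u$. The eigenfunction series then converges to a solution with the stated regularity, and (11) and (12) persist.

Now compute $B$ with $f(0)=F(u^0)$, and let
$$K=\Big\{v\in H^1(0,T;V):\ v(0)=u^0,\ \int_0^T\|\dot v\|_V^2\le2C_0B^2\Big\}.$$
By weak compactness, $K$ is closed in $C([0,T];V)$. For $v\in K$, the function $f=F(v)$ lies in $H^1(0,T;H)$, with $\|\dot f\|\le\Lambda\|\dot v\|_V$. If $T\Lambda^2$ is small, the map $v\mapsto u$ preserves $K$ by (12), and is a contraction in $C([0,T];V)$ by (10). Since $T$ does not depend on the data, iteration gives a global solution.

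Uniqueness follows from (10) and Gronwall's lemma. For the last assertion, the right side of (11) is at most $2\Lambda\|w\|_V\|w\|$, which is at most $\|w\|_V^2$ when $\Lambda$ is small. ∎

## 4. Proof of Theorem 1

**Part (i).** For each $R$, choose $\rho>0$ such that the $\rho$-neighbourhood of $S_R$ in $V$ lies in $S_{2R}$. Define
$$G_R(v)=\big(1-\operatorname{dist}_V(v,S_R)/\rho\big)_+\,g(v),$$
extended by zero outside $S_{2R}$. By Lemma 2, $G_R:V\to H$ is bounded and globally Lipschitz. It equals $g$ on $S_R$.

Let $u_R$ be the global solution given by Lemma 4 for $F=-\lambda G_R$. It solves (2) as long as it stays in $S_R$, which it does for a positive time if $R$ is large. Conversely, on a compact time interval, any weak solution of (2) lies in $S_R$ for all large $R$, and hence equals $u_R$. Together with Lemma 2, this proves (i). It also shows:
$$\text{if }T_m<\infty,\text{ then }u([0,T_m))\text{ is contained in no }S_R.\tag{13}$$
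Otherwise $u_{2R}$ would continue $u$ beyond $T_m$.

**The energy identity.** Let $\mathcal E(v)=\|v\|_V^2-2\lambda E(v)$. For $v_0,v_1\in D\cap O$ and $v_\theta=(1-\theta)v_0+\theta v_1$, Lemma 3 gives
$$\mathcal E(v_1)-\mathcal E(v_0)=2\int_0^1\langle Av_\theta+\lambda g(v_\theta),\,v_1-v_0\rangle\,d\theta .$$
Take $v_0=u(t)$ and $v_1=u(t+s)$, divide by $s$, and let $s\to0$. Since $u$ is continuous in $D$ and $C^1$ in $H$, we obtain $\frac d{dt}\mathcal E(u)=2\langle Au+\lambda g(u),\dot u\rangle$. By (2),
$$N_u(t)^2+2\int_0^t\|\dot u\|^2=2\lambda E(u(t))+N_u(0)^2-2\lambda E(u^0).\tag{14}$$

**Part (ii).** Suppose $T_m<\infty$, and put $m(t)=\min_x(1+u(t,x))$. We claim that, for every $\kappa>0$,
$$\|u(t)\|_V^2+\int_0^t\|\dot u\|^2\quad\text{is bounded on }\{t<T_m:\ m(t)\ge\kappa\}.\tag{15}$$
At such times, (14), (8) and Young's inequality give
$$\tfrac12\|u(t)\|_V^2+2\int_0^t\|\dot u\|^2\le C_1\big(1+\|u(t)\|^2\big),$$
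with $C_1$ independent of $t$. Fix $s\in[0,T_m)$ with $2C_1(T_m-s)\le1$. For $t\ge s$, the Cauchy–Schwarz inequality gives
$$C_1\|u(t)\|^2\le2C_1\|u(s)\|^2+\int_s^t\|\dot u\|^2 .$$
The last integral is absorbed on the left. On $[0,s]$ the bound holds by continuity, so (15) is proved.

By (13) and (15), $\liminf_{t\to T_m}m(t)=0$. This is already the criterion of [1].

To obtain the limit, suppose $\limsup m>2\kappa>0$. Then (15) gives $\dot u\in L^2(0,T_m;H)$, so $u(t)$ converges in $H$ to some $u_*$. By continuity, $m$ equals $\kappa$ along one sequence of times tending to $T_m$, and $2\kappa$ along another. Along both sequences $u$ is bounded in $V$, and hence converges uniformly to $u_*$. Thus $\min(1+u_*)$ equals both $\kappa$ and $2\kappa$, a contradiction.

**Part (iii).** By (10), $\|\bar u(t)\|_V\le CM$. This proves the last sentence of (iii). It also shows that, under the hypothesis, $\bar u$ stays in $S_R$ for some $R=R(\kappa,M)$. Applying (10) to $u_{2R}-\bar u$ gives
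$$\sup_{t\ge0}\|u_{2R}(t)-\bar u(t)\|_V\le C\lambda\sup_V\|G_{2R}\|.\tag{16}$$
For small $\lambda$, therefore, $u_{2R}$ stays in $S_{2R}$ and above $-1+\kappa/2$. It is thus a global solution of (2).

If $\gamma=0$ and $\lambda$ is small, Lemma 4 bounds $\dot u$ in $H$. Then $Au=-\dot u-\lambda g(u)$ is bounded in $H$, so $u$ is bounded in $H^4(I)$. ∎

## 5. Why the small-voltage clause must be corrected

**Proposition 5.** *Let $\gamma=0$. There are $t_0>0$ and $u^0\in C_c^\infty(I)$ with $-1<u^0\le0$ such that $T_m\le t_0$ for every $\lambda>0$.*

This $u^0$ satisfies the hypotheses of [1, Theorem 1.1(iii)] for all small $\kappa$, so it is a counterexample to that statement.

*Proof.* Let $\zeta_0=(1-x^2)^2(2-x^2)\in D$, and let $\zeta$ be the free motion starting from $\zeta_0$. As $t\to0$, $\zeta(t)\to\zeta_0$ in $D$, and hence in $C^2$. Both functions are clamped, so Taylor's formula gives $|\zeta(t)-\zeta_0|\le(1-|x|)^2\le\zeta_0$ for small $t$. Also $\zeta_0'''=96x-120x^3$, so
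$$\frac d{dt}\Big|_{t=0}\int_I\zeta=-\int_IA\zeta_0=48\beta>0 .$$
We may thus fix $t_0>0$ with $\zeta\ge0$ on $[0,t_0]$ and $\int\zeta(t_0)>\int\zeta_0$. Choose $u^0\in C_c^\infty(I)$ with $-1<u^0\le0$, so close to $-1$ in $H$ that $\langle u^0,\zeta(t_0)\rangle<-\int\zeta_0$.

If $T_m>t_0$, then
$$\frac d{dt}\langle u(t),\zeta(t_0-t)\rangle=-\lambda\langle g(u(t)),\zeta(t_0-t)\rangle\le0 .$$
Hence $\langle u(t_0),\zeta_0\rangle<-\int\zeta_0$, which contradicts $u(t_0)>-1$. ∎

**Necessity of the hypothesis in Theorem 1(iii).** Fix the data. Suppose that, along a sequence $\lambda\to0$, the solutions are global and stay above $-1+\kappa$. On any compact interval $[0,t]$ where $\bar u>-1$, estimate (16) shows that they converge uniformly to $\bar u$. So $\bar u\ge-1+\kappa$ on that interval. By continuity, this bound holds at all times.

## 6. Steady states

The remaining theorem of [1], Theorem 1.7, also has a short proof. Part (ii) below is proved there only for small $\varepsilon$. A steady state is a function $U\in D\cap O$ with $AU=-\lambda g(U)$.

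**Theorem 6.** *Every steady state is negative in $I$. Moreover:*

*(i) For small $\lambda$ there is a steady state that is locally exponentially stable in the energy norm $N$, and also in $H^4(I)$ if $\gamma=0$.*

*(ii) For every $\varepsilon>0$, there is no steady state when $\lambda$ is large.*

*Proof. Sign.* This is a known property of $A$ (see [6]), and we give a direct argument. The function $w=\beta U''-\tau U$ is concave, since $w''=-\lambda g(U)$. Let $\sigma$ solve $\beta\sigma''=\tau\sigma$ with $\sigma(0)=0$ and $\sigma'(0)=1/\beta$. Then $\sigma>0$ on $(0,\infty)$, and
$$U(x)=\int_{-1}^x\sigma(x-y)w(y)\,dy .$$

If $U$ is not negative in $I$, it has an interior maximum point $x_0$ with $U(x_0)\ge0$, so $w(x_0)\le0$. By concavity $w\le0$ on one side of $x_0$; after a reflection, on $[-1,x_0]$. The formula forces $w=0$ there. Concavity then gives $w\le0$ on $I$, and $U(1)=0$ forces $w\equiv0$. So $U\equiv0$, which is impossible because $g(0)=1$.

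*Part (i).* The set $S_2$ contains a ball about $0$ in $V$. For small $\lambda$, the map $v\mapsto-\lambda A^{-1}G_2(v)$ is a contraction of $V$. Its fixed point $U$ has norm at most $C\lambda$, so it is a steady state in the interior of $S_2$.

Apply (10) to $y=u_2-U$, whose right-hand side has norm at most $C\lambda\|y\|_V$. Gronwall's lemma gives
$$N_y(t)^2\le Ce^{(C\lambda^2-\omega)t}N_y(0)^2 .$$
If $\lambda$ and $N_y(0)$ are small, then $u_2$ stays in $S_2$, solves (2), and converges exponentially to $U$. For $\gamma=0$, stability in $H^4$ follows from $Ay=-\dot u-\lambda(g(u)-g(U))$ and the last assertion of Lemma 4.

*Part (ii).* Let $U$ be a steady state, so that $|U|\le1$, and write $g=g(U)$. The constants below do not depend on $\lambda$ or $U$. Testing the equation with $(1-x^2)^2\in D$ gives
$$\lambda\int_I(1-x^2)^2g=-\big\langle U,A(1-x^2)^2\big\rangle\le C.\tag{17}$$

Taylor's formula for $w$ at $0$ gives $\beta U''=\ell+r$, where $\ell$ is affine and
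$$r(x)=\tau U(x)-\lambda\int_0^x(x-y)g(y)\,dy .$$
By Fubini's theorem and (17),
$$\|r\|_{L^1}\le2\tau+\frac\lambda2\int_I(1-|y|)^2g(y)\,dy\le C.$$
Since $U$ is clamped, $\langle U'',\ell\rangle=0$. Thus $\|\ell\|^2\le\|r\|_{L^1}\|\ell\|_\infty\le C\|\ell\|$, and consequently $\|U'\|_\infty\le\|U''\|_{L^1}\le C$.

Now let $\mu=\varepsilon\pi/2$ and $Z=\mu^{-1}\cos(\pi x/2)\sinh(\mu(1+z))$. Then $\varepsilon^2Z_{xx}+Z_{zz}=0$, and $Z$ vanishes on the bottom and sides of $\Omega(U)$. Its outward conormal derivative equals $-\cos(\pi x/2)$ on the bottom and is nonpositive on the sides. The function $1-\psi$ equals $1$ on the bottom, $-z\ge0$ on the sides, and $0$ on the top.

Green's second identity for $Z$ and $1-\psi$, followed by (7), the bound on $U'$ and (17), gives
$$\frac4\pi\le\int_I(1+\varepsilon^2U'^2)\,(Z\psi_z)\big|_{z=U}\,dx\le C\int_I(1-x^2)\sqrt g\le C\lambda^{-1/2}.$$
Hence $\lambda$ is bounded. ∎
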